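# The capacity region of the MIMO interference channel with delayed CSIT to within a constant gap

Claude

*Autonomous unpublished manuscript*

## Abstract

Vaze and Varanasi determined the degrees-of-freedom (DoF) region of the two-user MIMO interference channel with delayed channel state information at the transmitters (CSIT). We determine its capacity region to within a number of bits that depends only on the antenna numbers. The result holds for all antenna configurations, all values of the four link strengths, and any quality of additional current CSIT. It gives the generalized DoF (GDoF) region in the same generality, and corrects earlier claims about two special cases. The converse rests on an inequality between mutual information and posterior variance.

## 1. Previous results and contribution

**Equal link exponents.** Vaze and Varanasi [1] found the DoF region for all antenna numbers $(M_1,M_2,N_1,N_2)$; see also [2]. Yi, Yang, Gesbert and Kobayashi [3] extended it to delayed plus imperfect current CSIT. These results describe capacity up to $o(\log \mathrm{SNR})$ when all four links have comparable strength.

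**Unequal link exponents.** Only special cases have been treated.

- Mohanty and Varanasi [4] stated the GDoF region when one cross link is absent and the direct links are equally strong.
- In [5] they bounded the symmetric GDoF of the symmetric $(M,M,N,N)$ channel. Their bounds do not always meet.
- Zhang, Zhuang and Xu [6] stated a sum-GDoF formula for $(2,2,1,1)$.

Section 6 shows that parts of the statements in [4] and [6] are incorrect.

**Constant gaps.** These are known for interference channels with perfect CSIT [7–9], for single-antenna fading interference channels [10, 11], and for the MISO broadcast channel with delayed CSIT [12]. I know of no constant-gap result, and no general GDoF region, for the channel of [1].

**What is new.** Theorem 1 gives both, including for the CSIT model of [3]. Corollary 3 solves the symmetric problem of [5] in closed form. The gap is explicit but has not been optimized.

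**Ideas used.** The scheme combines Han–Kobayashi splitting [13] with retransmission of overheard interference [14], in the quantized block-Markov form of [3, 4]. The private covariance is modelled on [9]. The added feature is that each transmitter alternates between two extreme private covariances and codes across them.

The converse uses the genie signals of [7, 8]. Its new ingredient is Lemma 4, a collision estimate in the spirit of the energy method for projections [15] and of aligned image sets [16]. A high-dimensional relation between posterior variance and information increments appears in [17].

## 2. Model and results

Logarithms are to base 2, and $\log^+x=\log\max(1,x)$. Throughout, $i\in\{1,2\}$ and $j=3-i$. A *standard* matrix has i.i.d. $\mathcal{CN}(0,1)$ entries.

Transmitter $i$ has $M_i$ antennas and a uniform message $W_i$. Receiver $i$ has $N_i$ antennas and observes
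$$Y_i(t)=\sqrt{s_i}\,D_i(t)X_i(t)+\sqrt{\rho_j}\,G_j(t)X_j(t)+Z_i(t).$$
The gains $s_i,\rho_i\ge0$ are arbitrary. The noise is i.i.d. $\mathcal{CN}(0,I)$, and $\frac1n\sum_{t\le n}\mathbb E|X_i(t)|^2\le1$. Each cross link is an estimate plus an error:
$$G_i(t)=\hat G_i(t)+\sigma_i\tilde G_i(t),\qquad 0\le\sigma_i\le1 .$$
Here $D_i$ and $\tilde G_i$ are standard, and $\hat G_i$ is $\sqrt{1-\sigma_i^2}$ times a standard matrix. At each time these six matrices are independent, and together they form the state $H(t)$.

The state process is stationary and ergodic. We assume that $\tilde G_i(t)$ is independent of
$$\mathcal F_t=\big(H(1),\dots,H(t-1),\hat G_1(t),\hat G_2(t),D_1(t),D_2(t)\big).$$
The two messages, the two noises and the state process are mutually independent. The receivers know $\mathcal H=(H(1),\dots,H(n))$ when they decode.

The converse allows $X_i(t)$ to be any function of $(W_i,\mathcal F_t)$. The scheme uses only $W_i$, the estimates $\hat G_i$ up to time $t$, and $G_i$ up to time $t-1$. Let $\mathcal C$ be the capacity region for any CSIT between these two extremes.

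With i.i.d. states, $\sigma_1=\sigma_2=1$ and equal gains, this is the channel of [1]; two minor differences of convention are handled at the end of Section 5. The model also includes perfect CSIT ($\sigma_i=0$) and Gauss–Markov fading with unit feedback delay.

### The region

Put
$$a_i=\log^+s_i,\qquad b_i=\log^+\rho_i,\qquad \lambda_i=\log^+(\sigma_i^2\rho_i),\qquad r_i=\min(M_i,N_j).$$
Let $\operatorname{top}_N$ of a list be the largest sum of at most $N$ of its entries, the empty sum being 0. Write $x^{[k]}$ for $k$ copies of $x$. For $\varepsilon,q\in\{0,1\}$ define
$$A_i^\varepsilon=\operatorname{top}_{N_i}\big(a_i^{[M_i]},\ (\varepsilon b_j)^{[M_j]}\big),$$
$$B_i^\varepsilon(q)=\operatorname{top}_{N_i}\big((a_i-b_i)^{[r_i]},\ (a_i-(1-q)\lambda_i)^{[M_i-r_i]},\ (\varepsilon b_j)^{[M_j]}\big).$$
For $0\le\theta\le1$, define $B_i^\varepsilon(\theta)=(1-\theta)B_i^\varepsilon(0)+\theta B_i^\varepsilon(1)$. Let
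$$\theta_i(T)=\min\{1,\ T/(N_j\lambda_i)\},$$
with $\theta_i\equiv0$ if $\lambda_i=0$.

Let $\mathcal P$ be the set of $(R_1,R_2)\in\mathbb R_+^2$ for which there exist $T_1,T_2\ge0$ satisfying
$$\boxed{\,R_i+\varepsilon T_j\ \le\ \Phi_i^\varepsilon(T_i):=\min\big\{A_i^\varepsilon,\ T_i+B_i^\varepsilon(\theta_i(T_i))\big\}\,}\tag{1}$$
for $i=1,2$ and $\varepsilon=0,1$. One should think of $T_i$ as the information rate of the interference caused by transmitter $i$.

Finally, let
$$m=\max(M_1,M_2,N_1,N_2),\qquad \ell=\log(8m),\qquad \delta=(N_1+N_2)\ell .$$

**Theorem 1.** For all antenna numbers and all $s_i,\rho_i,\sigma_i$:

1. If $(R_1,R_2)\in\mathcal C$, then $((R_1-3\delta)^+,(R_2-3\delta)^+)\in\mathcal P$.
2. If $(R_1,R_2)\in\mathcal P$, then $((R_1-7\delta)^+,(R_2-7\delta)^+)\in\mathcal C$.

Scaling all of $a_i,b_i,\lambda_i$ by a positive factor scales $\mathcal P$ by that factor. This gives the GDoF region at once.

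**Corollary 2.** Let $s_i=P^{x_i}$, $\rho_i=P^{y_i}$ and $\sigma_i^2=P^{-z_i}$, with nonnegative exponents. The GDoF region $\lim_{P\to\infty}\mathcal C/\log P$ is $\mathcal P$ evaluated at $a_i=x_i$, $b_i=y_i$, $\lambda_i=(y_i-z_i)^+$.

The problem solved in [1] is the single case $a_i=b_i=\lambda_i=1$. For example, under Condition 1 of [1], the inequalities (1) imply
$$d_2\le T_2,\qquad d_2+T_1\le N_2,\qquad d_1+T_2\le T_1+M_2+(N_1-M_2)T_1/N_2 .$$
Eliminating $T_1,T_2$ gives the bound $L_4$ of [1].

**Corollary 3.** Let $M_i=M>N=N_i$, $s_i=P$, $\rho_i=P^\alpha$ and $\sigma_i=1$. Put $\kappa=\min(1,M/N-1)$. The symmetric GDoF satisfies
$$\frac{d_{\rm sym}}N=\begin{cases}
1-\dfrac{\alpha}{1+\kappa}, & 0\le\alpha\le\frac12,\\[2mm]
1-\dfrac{\alpha(1-\alpha)}{\alpha+\kappa(1-\alpha)}, & \frac12\le\alpha\le\frac23,\\[2mm]
1-\dfrac{\alpha}{2+\kappa}, & \frac23\le\alpha\le1,\\[2mm]
\min\Big\{1,\ \dfrac{\alpha(\alpha+\kappa)}{2\alpha+\kappa}\Big\}, & \alpha\ge1.
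\end{cases}$$

The curve is not piecewise linear. For $M\ge2N$, strong interference costs no GDoF exactly when $\alpha\ge(1+\sqrt5)/2$.

### Three properties of the region

**(P1)** We have $0\le B_i^\varepsilon(1)-B_i^\varepsilon(0)\le N_i\lambda_i$, and the difference is zero if $M_i\le N_j$. Hence $\Phi_i^\varepsilon$ is nondecreasing and concave, and $\mathcal P$ is convex.

**(P2)** We have $\Phi_i^\varepsilon(r_ib_i)=A_i^\varepsilon$. Indeed, either $B_i^\varepsilon$ is constant or $\theta_i(r_ib_i)=1$. Also $A_i^\varepsilon\le r_ib_i+B_i^\varepsilon(1)$, because the two lists differ by $b_i$ in $r_i$ entries. So we may require $T_i\le r_ib_i$ in (1), and $\mathcal P$ is compact.

**(P3)** If $0\le R_2\le A_2^0$, then $(0,R_2)\in\mathcal P$. To see this, take $T_1=0$ and $T_2=r_2b_2$, and use (P2) and $\Phi_1^1(0)\ge r_2b_2$. The same holds with the users exchanged.

## 3. Three lemmas

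**Lemma 4 (information controls posterior variance).** Let $X\in\mathbb C^M$ take finitely many values. Let $G=G_0+\sqrt\eta\,\tilde G$, where $G_0$ is a fixed $p\times M$ matrix and $\tilde G$ is standard. Let $S=GX+Z$, where $Z\sim\mathcal{CN}(0,I_p)$ and $X,\tilde G,Z$ are independent. Put $\nu=\operatorname{tr}\operatorname{Cov}(X\mid S,G)$. Then
$$p\,\mathbb E\log(1+\eta\nu)\le I(X;S\mid G)+p\log(e/2).$$

The trace includes the directions in the kernel of $G$.

*Proof.* Let $\varphi$ be the density of $Z$, and let $f(\cdot\mid G)$ be the conditional density of $S$. Draw $X'$ from the posterior law of $X$ given $(S,G)$, conditionally independently of $X$. Given $G$, the joint density of $(X,X',S)$ is
$$\frac{\Pr(x)\Pr(x')\,\varphi(y-Gx)\,\varphi(y-Gx')}{f(y\mid G)} .$$
For $u=x-x'$ we have $Gu\sim\mathcal{CN}(G_0u,\eta|u|^2I)$. Therefore
$$\mathbb E\int\varphi(y-Gx)\varphi(y-Gx')\,dy=(2\pi)^{-p}\,\mathbb E e^{-|Gu|^2/2}\le(2\pi)^{-p}\big(1+\eta|u|^2/2\big)^{-p}.$$
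Multiply by $\Pr(x)\Pr(x')(1+\eta|u|^2/2)^p$ and sum over $x,x'$ to get
$$\mathbb E\Big[\big(1+\eta|X-X'|^2/2\big)^p f(S\mid G)\Big]\le(2\pi)^{-p}.$$
Since $\mathbb E[|X-X'|^2\mid S,G]=2\nu$, convexity gives
$$\mathbb E\big[(1+\eta\nu)^pf(S\mid G)\big]\le(2\pi)^{-p}.$$
By Jensen's inequality, $p\,\mathbb E\log(1+\eta\nu)-h(S\mid G)\le-p\log(2\pi)$. Now substitute $h(S\mid G)=I(X;S\mid G)+p\log(\pi e)$. ∎

The next two lemmas are routine.

**Lemma 5.** Let $F$ be a standard $p\times k$ matrix, let $\Lambda=\operatorname{diag}(x_1,\dots,x_k)\succeq0$, and let $w=\operatorname{top}_p(\log^+x_1,\dots,\log^+x_k)$. Then
$$\mathbb E\det(I+F\Lambda F^*)\le(1+k)^p2^w,\qquad \mathbb E\log\det(I+F\Lambda F^*)\ge w-1 .$$

*Proof.* By Cauchy–Binet, the determinant equals
$$\sum_{|I|=|J|}|\det F_{I,J}|^2\prod_{l\in J}x_l .$$
The largest of the products $\prod_{l\in J}x_l$ is $2^w$. The squared modulus of an $r\times r$ minor is distributed as a product of independent Gamma variables of shapes $1,\dots,r$, so its mean is $r!$. The first bound follows from $\sum_r\binom pr\binom kr r!\le(1+k)^p$.

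For the second bound, keep one term whose product is $2^w$. The expected logarithm of a Gamma variable is $-0.83\ldots$ for shape 1 and positive for shapes at least 2. ∎

Let $\Pi_i$ be the orthogonal projection onto $(\ker G_i)^\perp$, which has rank $r_i$ almost surely. Define
$$K_i(\theta)=2^{-b_i}\Pi_i+2^{-(1-\theta)\lambda_i}(I-\Pi_i),$$
$$\Omega_i^\varepsilon=\det(I+s_iD_iD_i^*+\varepsilon\rho_jG_jG_j^*),$$
$$\Psi_i^\varepsilon(\theta)=\det(I+s_iD_iK_i(\theta)D_i^*+\varepsilon\rho_jG_jG_j^*).$$
Given $G_i$, the matrix $[D_i,\ G_j]$ is standard, and it remains so after a rotation of $D_i$ that diagonalizes $\Pi_i$. Since $1+M_1+M_2\le3m$, Lemma 5 gives, for $q\in\{0,1\}$,
$$\mathbb E\,\Omega_i^\varepsilon\le(3m)^{N_i}2^{A_i^\varepsilon},\qquad \mathbb E\,\Psi_i^\varepsilon(q)\le(3m)^{N_i}2^{B_i^\varepsilon(q)},\tag{2}$$
$$\mathbb E\log\Omega_i^\varepsilon\ge A_i^\varepsilon-1,\qquad \mathbb E\log\Psi_i^\varepsilon(q)\ge B_i^\varepsilon(q)-1.\tag{3}$$

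**Lemma 6.** Let $\xi\sim\mathcal{CN}(0,I_k)$ be independent of side information $H$, and let the matrix $L$ be a function of $H$. Let $O=L\xi+\omega$, where $\omega$ may depend on $(\xi,H)$ in any way. Then
$$I(\xi;O\mid H)\ge\mathbb E\log\det(I+LL^*)-(\log e)\,\mathbb E|\omega|^2 .$$

*Proof.* Put $F=I+L^*L$. Then
$$F^{1/2}\xi-F^{-1/2}L^*O=F^{-1/2}(\xi-L^*\omega).$$
The matrix $F^{-1/2}[I,\ -L^*]$ has orthonormal rows, so this vector has second moment at most $k+\mathbb E|\omega|^2$. The Gaussian entropy bound gives
$$h(\xi\mid O,H)+\mathbb E\log\det F\le k\log\big(\pi e(1+\mathbb E|\omega|^2/k)\big)\le h(\xi)+(\log e)\mathbb E|\omega|^2 .\qquad∎$$

## 4. Proof of the converse

Take a sequence of codes of rates $(R_1,R_2)$ with vanishing error probability. Write $\bar h$ for differential entropy minus $\log(\pi e)$ per complex coordinate. Write $\bar{\mathbb E}$ for expectation averaged over $t=1,\dots,n$. Define
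$$S_i(t)=\sqrt{\rho_i}\,G_i(t)X_i(t)+Z_j(t),\qquad T_i=\tfrac1n\bar h(S_i^n\mid\mathcal H)=\tfrac1nI(W_i;S_i^n\mid\mathcal H)\ge0,$$
and $e_i(t)=\mathbb E[|X_i(t)|^2\mid\mathcal H]$. Thus $\bar{\mathbb E}e_i\le1$. Given $\mathcal H$, the collections $(W_1,X_1^n,Z_2^n,S_1^n)$ and $(W_2,X_2^n,Z_1^n,S_2^n)$ are independent.

Fix $i$ and $\varepsilon$, and put
$$Y(t)=\sqrt{s_i}D_i(t)X_i(t)+\varepsilon\sqrt{\rho_j}G_j(t)X_j(t)+Z_i(t).$$
Fano's inequality gives $n(R_i-o(1))\le I(W_i;Y^n\mid\mathcal H)$; for $\varepsilon=0$, first reveal $W_j$ to receiver $i$. By the conditional independence just noted,
$$\bar h(Y^n\mid W_i,\mathcal H)=\bar h(Y^n\mid W_i,S_i^n,\mathcal H)=\varepsilon nT_j .$$
Expanding $I(W_i;Y^n\mid\mathcal H)$, and the larger quantity $I(W_i;Y^n,S_i^n\mid\mathcal H)$, we obtain
$$R_i+\varepsilon T_j\le\frac1n\sum_t\bar h(Y(t)\mid\mathcal H)+o(1),\tag{4}$$
$$R_i+\varepsilon T_j\le T_i+\frac1n\sum_t\bar h(Y(t)\mid S_i^t,\mathcal H)+o(1).\tag{5}$$

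The determinant of $\operatorname{Cov}(Y(t)\mid\mathcal H)$ is at most $(1+e_1+e_2)^{N_i}\Omega_i^\varepsilon$. By (2) and Jensen's inequality, the average in (4) is at most
$$A_i^\varepsilon+N_i\log(9m)\le A_i^\varepsilon+3\delta.\tag{6}$$

It remains to bound (5). We suppress the index $t$ and put
$$C=\operatorname{Cov}(X_i(t)\mid S_i^t,\mathcal H),\qquad \nu=\operatorname{tr}C,\qquad \zeta=\rho_i\operatorname{tr}(G_iCG_i^*).$$
Then $\bar{\mathbb E}\nu\le1$. Also $\mathbb E\zeta\le N_j$, because $S_i(t)$ estimates $\sqrt{\rho_i}G_iX_i$ with mean square error $N_j$.

Define the random variable
$$\vartheta=\min\{1,\ \lambda_i^{-1}\log^+(2^{\lambda_i}\nu)\},$$
with $\vartheta=0$ if $\lambda_i=0$. In all cases
$$2^{(1-\vartheta)\lambda_i}\nu\le\max(1,\nu).\tag{7}$$

**Step 1: the mean of $\vartheta$.** We claim that
$$\bar{\mathbb E}\,B_i^\varepsilon(\vartheta)\le B_i^\varepsilon(\theta_i(T_i))+N_i/2.\tag{8}$$
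This is trivial if $\lambda_i=0$, so assume $\sigma_i^2\rho_i=2^{\lambda_i}>1$.

Let $\mathcal U=(S_i^{t-1},\mathcal F_t)$. Both $\mathcal U$ and $X_i(t)$ are functions of $(W_i,Z_j^{t-1},\mathcal F_t)$, and this triple is independent of $(\tilde G_i(t),Z_j(t))$. So Lemma 4 applies conditionally on $\mathcal U$, with $p=N_j$, $G_0=\sqrt{\rho_i}\hat G_i(t)$ and $\eta=2^{\lambda_i}$.

The conditional law of $(X_i(t),S_i^t)$ given $\mathcal H$ depends on $\mathcal H$ only through $(\mathcal F_t,G_i(t))$. Consequently
$$C=\operatorname{Cov}(X_i(t)\mid\mathcal U,S_i(t),G_i(t)),$$
$$\bar h(S_i(t)\mid S_i^{t-1},\mathcal H)=I(X_i(t);S_i(t)\mid\mathcal U,G_i(t)).$$
Average Lemma 4 over $\mathcal U$ and $t$. Since $\log(e/2)<1/2$, we get
$$\lambda_i\,\bar{\mathbb E}\vartheta\le\bar{\mathbb E}\log(1+2^{\lambda_i}\nu)\le T_i/N_j+1/2 .$$
As $\vartheta\le1$, it follows that $\bar{\mathbb E}\vartheta\le\theta_i(T_i)+1/(2\lambda_i)$. Now (8) follows from (P1), because $B_i^\varepsilon$ is affine.

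**Step 2: the shape of $C$.** Let $\mu$ be the smallest nonzero eigenvalue of $G_i^*G_i$, and let $\gamma=\operatorname{tr}(C\,K_i(\vartheta)^{-1})$. Then $C\preceq\gamma K_i(\vartheta)$.

If $\rho_i<1$, then $K_i(\vartheta)=I$ and $\gamma=\nu$. If $\rho_i\ge1$, then $\Pi_i\preceq G_i^*G_i/\mu$ and (7) give $\gamma\le\zeta/\mu+\max(1,\nu)$. In both cases
$$\max(1,\gamma,e_j)\le\Gamma_0:=(1+\nu+\zeta+e_j)(1+1/\mu).$$

The variable $\mu$ is at least the smallest squared singular value $\mu_0$ of a fixed $r_i\times r_i$ submatrix of $G_i$. The law of $\mu_0$ is exponential with mean $1/r_i$ [18]. Hence
$$\mathbb E\log(1+1/\mu)\le\log(1+\mathbb E\mu_0)-\mathbb E\log\mu_0\le\log(1+r_i)+1,$$
and so
$$\bar{\mathbb E}\log\Gamma_0\le\log(3+N_j)+\log(1+r_i)+1\le\log(16m^2).$$

Given $(S_i^t,\mathcal H)$, the vectors $X_i(t),X_j(t),Z_i(t)$ are independent, and the last two have the same law as given $\mathcal H$ alone. Therefore
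$$\operatorname{Cov}(Y(t)\mid S_i^t,\mathcal H)\preceq\Gamma_0\big(I+s_iD_iK_i(\vartheta)D_i^*+\varepsilon\rho_jG_jG_j^*\big).$$
The Gaussian entropy bound gives
$$\frac1n\sum_t\bar h(Y(t)\mid S_i^t,\mathcal H)\le\bar{\mathbb E}\log\Psi_i^\varepsilon(\vartheta)+N_i\log(16m^2).\tag{9}$$

**Step 3: reduction to the two endpoints.** The variable $\vartheta$ may depend on the current state, so we use a pointwise bound. By the expansion in Lemma 5, $\Psi_i^\varepsilon(\theta)$ is a polynomial in $2^{\theta\lambda_i}$ with nonnegative coefficients. Thus $\log\Psi_i^\varepsilon(\theta)-B_i^\varepsilon(\theta)$ is convex on $[0,1]$ and is largest at an endpoint. In particular,
$$\log\Psi_i^\varepsilon(\vartheta)-B_i^\varepsilon(\vartheta)\le\log\sum_{q=0}^1\Psi_i^\varepsilon(q)\,2^{-B_i^\varepsilon(q)} .$$
By (2) and Jensen's inequality, the right side has mean at most $1+N_i\log(3m)$.

Combine this with (5), (8) and (9). The total additive constant is
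$$N_i\log(48m^3)+N_i/2+1\le3\delta .$$
Together with (4) and (6), we have proved
$$R_i-3\delta-o(1)+\varepsilon T_j\le\Phi_i^\varepsilon(T_i)\qquad\text{for all }i,\varepsilon .$$
If both rates exceed $3\delta$, part 1 of Theorem 1 follows because $\mathcal P$ is closed. Otherwise it follows from (P3) and the bounds $R_i-3\delta\le A_i^0$. ∎

## 5. Proof of achievability

Let $(R_1,R_2)\in\mathcal P$. By (P2), choose $T_i\le r_ib_i$ satisfying (1).

If some $R_j\le7\delta$, silence user $j$. Gaussian point-to-point coding and (3) then give user $i$ rate at least $A_i^0-1-N_i\log m$, which suffices. So assume $R_i':=R_i-7\delta>0$ for both users.

### 5.1 Parameters

Put
$$T_i'=(T_i-2N_j\ell)^+,\qquad \theta_i'=\begin{cases}\theta_i\big((T_i-4N_j\ell)^+\big),&M_i>N_j,\\0,&M_i\le N_j,\end{cases}\qquad \tau_i=\theta_i'N_j(\lambda_i+6).$$
From $6\le2\ell$ and (P1),
$$\tau_i\le T_i',\qquad \tau_i\le\theta_i'N_j\lambda_i+2N_j\ell,\qquad B_i^\varepsilon(\theta_i(T_i))\le B_i^\varepsilon(\theta_i')+4N_i\ell.\tag{10}$$
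Choose common and private rates
$$R_i^c=\min(T_i',\,R_i'+\tau_i),\qquad R_i^p=R_i'+\tau_i-R_i^c .$$
Then $R_i^c\ge\tau_i$ and $R_i^p\ge0$.

### 5.2 Encoding

Use a large fixed number of blocks of length $n$. For each block independently, user $i$ draws common codewords $U_i^n(c)$ of rate $R_i^c$. For each $c$, it also draws private codewords $V_i^n(c,p)$ of rate $R_i^p$. All letters are independent $\mathcal{CN}(0,I_{M_i})$. An index of rate zero takes a single value.

User $i$ is in *mode* $q=1$ for the first $\lfloor\theta_i'n\rfloor$ slots of a block, and in mode $q=0$ for the rest. Mode 1 occurs only if $M_i>N_j$ and $\lambda_i>0$. With $v=2^{-(1-q)\lambda_i}$, the user sends
$$X_i=\frac{U_i}{\sqrt{3M_i}}+\Sigma_i^{1/2}V_i,\qquad \Sigma_i=\frac{v}{3M_i}\big(I+2^{-\lambda_i}\rho_i\hat G_i^*\hat G_i\big)^{-1}.$$
The mean power is at most $2/3$. The private interference $J_i=\sqrt{\rho_i}G_i\Sigma_i^{1/2}V_i$ satisfies
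$$\mathbb E|J_i|^2=\rho_i\mathbb E\operatorname{tr}(\hat G_i\Sigma_i\hat G_i^*)+N_j\sigma_i^2\rho_i\,\mathbb E\operatorname{tr}\Sigma_i\le\tfrac13(1+N_j)2^{q\lambda_i}\le\tfrac23N_j2^{q\lambda_i}.\tag{11}$$

In mode 1, let $Q_i$ be $J_i$ with its real and imaginary parts rounded to the nearest integers. In mode 0, let $Q_i=0$. In either mode,
$$\mathbb E|J_i-Q_i|^2\le N_j.\tag{12}$$

At the end of a block, delayed CSIT lets transmitter $i$ compute $Q_i^n$. We show that $\lceil n\tau_i\rceil$ bits describe it with probability tending to one. This is trivial if $\theta_i'=0$.

Otherwise the mode-1 slots contain $k=N_j\lfloor\theta_i'n\rfloor$ complex coordinates of $J_i$. By (11) and the ergodic theorem, their total energy is at most $k2^{\lambda_i}$ with probability tending to one. On that event, the unit cube centred at the rounded vector lies in the ball of radius $\sqrt{k2^{\lambda_i}}+\sqrt{2k}$ in $\mathbb C^k$. The number of such cubes is at most the volume of the ball, which is at most
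$$\big(\pi e(1+\sqrt2)^22^{\lambda_i}\big)^k\le2^{k(\lambda_i+6)}\le2^{n\tau_i}.$$

The description is placed in the common index of the next block. The rest of the common index and the whole private index carry fresh data, at total rate $R_i^c+R_i^p-\tau_i=R_i'$.

The descriptions of the last block are multicast to both receivers by time division. This is possible because $\tau_i>0$ implies $\rho_i>0$, and $R_i>0$ implies $s_i>0$. It takes $O(n)$ slots, a negligible fraction as the number of blocks grows.

### 5.3 Decoding

The receivers decode the blocks in reverse order. When receiver $i$ reaches a block, it therefore knows that block's $Q_1^n$ and $Q_2^n$. It forms
$$O=(Y_i-Q_j,\ Q_i).$$
Given the states and modes, $O$ is the output of a memoryless channel with inputs $(U_i,V_i,U_j)$ and internal randomness $(V_j,Z_i)$. For a set $\mathcal A$ of these inputs, let $I_{\mathcal A}$ be $I(\mathcal A;O\mid\mathcal A^c,H)$ averaged over the mode pairs in their limiting proportions.

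Receiver $i$ decodes $(c_i,p_i,c_j)$. For a wrong triple, the set of codewords that differ from the transmitted ones is one of five types. We impose the following conditions.

| Type $\mathcal A$ | Condition | Imposed when |
|---|---|---|
| (a) $V_i$, together with $U_j$ if $\varepsilon=1$ | $R_i^p+\varepsilon R_j^c<I_{\mathcal A}$ | $R_i^p>0$ |
| (b) $U_i,V_i$, together with $U_j$ if $\varepsilon=1$ | $R_i^c+R_i^p+\varepsilon R_j^c<I_{\mathcal A}$ | always |
| (c) $U_j$ alone | $R_j^c<I_{\mathcal A}$ | $R_j^c>0$ |

Types whose condition is not imposed cannot occur.

These conditions suffice by the usual threshold argument. Fix a small $\epsilon'>0$. Accept a triple if, for each imposed type,
$$\sum_t\log\frac{p(O\mid U_i,V_i,U_j,H)}{p(O\mid\mathcal A^c,H)}>n(I_{\mathcal A}-\epsilon').$$
The codebooks of a block are independent of its indices and of all states. Hence the transmitted letters are i.i.d. and independent of the states, and the true triple passes with probability tending to one by the ergodic theorem.

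For a wrong triple of type $\mathcal A$, the codewords in $\mathcal A$ are independent of the output, the states and the remaining inputs. Its likelihood ratio thus has mean at most one, and it passes with probability at most $2^{-n(I_{\mathcal A}-\epsilon')}$. A union bound over triples and blocks completes the argument.

### 5.4 The mutual informations

Fix the modes, with user $i$ in mode $q$. We have
$$O=\begin{pmatrix}\sqrt{s_i}D_i\Sigma_i^{1/2}&\sqrt{\frac{s_i}{3M_i}}D_i&\sqrt{\frac{\rho_j}{3M_j}}G_j\\ \sqrt{\rho_i}G_i\Sigma_i^{1/2}&0&0\end{pmatrix}\begin{pmatrix}V_i\\U_i\\U_j\end{pmatrix}+\begin{pmatrix}Z_i+J_j-Q_j\\Q_i-J_i\end{pmatrix}.$$
By (12), the last vector has second moment at most $2N_i+N_j$. We subtract the contribution of the known inputs and apply Lemma 6, with $L$ the columns belonging to $\mathcal A$.

For type (c), use only the first block row, whose error term has second moment at most $2N_i$. Lemmas 5 and 6 give
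$$I_{\mathcal A}\ge r_jb_j-1-N_i\log(3m)-2N_i\log e>r_jb_j-2N_i\ell.\tag{13}$$

For types (a) and (b), the Schur complement formula gives
$$\det(I+LL^*)=\det(I+\rho_iG_i\Sigma_iG_i^*)\cdot\det\Big(I+s_iD_i\tilde KD_i^*+\frac{\chi s_i}{3M_i}D_iD_i^*+\frac{\varepsilon\rho_j}{3M_j}G_jG_j^*\Big).\tag{14}$$
Here $\tilde K=(\Sigma_i^{-1}+\rho_iG_i^*G_i)^{-1}$, and $\chi$ is 0 for type (a) and 1 for type (b).

Using Frobenius norms, let
$$\Gamma=3m(1+2\|\tilde G_i\|^2)+7m\|G_i\|^2 .$$
Then $\Gamma\ge3m$ and $\mathbb E\Gamma\le16m^3$. From $\hat G_i^*\hat G_i\preceq2G_i^*G_i+2\sigma_i^2\tilde G_i^*\tilde G_i$ and $\sigma_i^2\rho_i\le2^{\lambda_i}$, we get
$$\Sigma_i^{-1}\preceq\frac{3m}{v}(1+2\|\tilde G_i\|^2)I+6m\,2^{b_i-q\lambda_i}\|G_i\|^2\,\Pi_i .$$
Since $\lambda_i\le b_i$, the matrix $K_i(q)^{-1}$ dominates both $v^{-1}I$ and $2^{b_i}\Pi_i$. It follows that
$$\tilde K\succeq K_i(q)/\Gamma,\qquad\text{and, in mode 1,}\qquad \rho_i\Sigma_i\succeq2^{\lambda_i}I/\Gamma .$$
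The second statement uses $\rho_i=2^{b_i}$, which holds because $\lambda_i>0$ in mode 1.

The expected logarithm of the first factor in (14) is therefore at least
$$qN_j\lambda_i-1-N_j\log(16m^3).$$
In mode 1 this follows from Lemma 5 and $M_i>N_j$. In mode 0 it is trivial.

The second factor is at least $\Gamma^{-N_i}\Psi_i^\varepsilon(q)$ for type (a), and at least $\Gamma^{-N_i}\Omega_i^\varepsilon$ for type (b). Apply (3) and Lemma 6. The total loss is at most
$$(N_1+N_2)\log(16m^3)+2+(2N_i+N_j)\log e<3\delta .$$
These estimates do not depend on the mode of user $j$. Averaging over modes gives
$$I_{\mathcal A}>\theta_i'N_j\lambda_i+B_i^\varepsilon(\theta_i')-3\delta\qquad\text{for type (a)},\tag{15}$$
$$I_{\mathcal A}>\theta_i'N_j\lambda_i+A_i^\varepsilon-3\delta\qquad\text{for type (b)}.\tag{16}$$

### 5.5 Checking the conditions

Note that $R_j^c\le T_j$.

**Type (a).** If $R_i^p>0$, then $R_i^c=T_i'\ge T_i-2N_j\ell$. By (1) and (10),
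$$\begin{aligned}R_i^p+\varepsilon R_j^c&\le(R_i+\varepsilon T_j)-T_i'+\tau_i-7\delta\\&\le B_i^\varepsilon(\theta_i(T_i))+2N_j\ell+\tau_i-7\delta\\&\le B_i^\varepsilon(\theta_i')+\theta_i'N_j\lambda_i-3\delta .\end{aligned}$$
This is below $I_{\mathcal A}$ by (15).

**Type (b).** By (1) and (10),
$$R_i^c+R_i^p+\varepsilon R_j^c\le A_i^\varepsilon+\tau_i-7\delta\le A_i^\varepsilon+\theta_i'N_j\lambda_i-3\delta .$$
This is below $I_{\mathcal A}$ by (16).

**Type (c).** If $R_j^c>0$, then $R_j^c\le T_j-2N_i\ell\le r_jb_j-2N_i\ell$. This is below $I_{\mathcal A}$ by (13).

To enforce the power constraint, let an encoder fall silent if its next symbol would exceed the total energy budget. The mean power is at most $2/3$, so this has vanishing probability. Some deterministic choice of codebooks therefore has vanishing error probability. This proves part 2 of Theorem 1. ∎

**The conventions of [1].** There, each receiver learns the other receiver's channels one slot late, and the power constraint holds in expectation in every slot. Our converse covers this model directly. For achievability, one final idle slot removes the first difference. For the second, the states in [1] are i.i.d., so the value of $G_i$ in one initial idle slot can serve as the random seed for user $i$'s codebooks. The expected power is then at most $2/3$ in every slot.

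## 6. The symmetric channel and earlier claims

### Proof of Corollary 3

The case $\alpha=0$ is immediate. Otherwise $a_i=1$ and $b_i=\lambda_i=\alpha$. By symmetry, convexity of (1), and (P2), we may take $T_1=T_2=N\alpha\theta$ with $0\le\theta\le1$. Write $d$ for the GDoF of each user and $x=d/N$.

For $\alpha\le1$, put $w=\max(\alpha,1-\alpha)$. Then (1) reduces to
$$x\le1-\alpha\theta,\qquad x\le1-\alpha+(1+\kappa)\alpha\theta,\qquad x\le w+\kappa(1-w)\theta .$$
The first bound decreases in $\theta$ and the other two are nondecreasing. They meet the first at
$$\theta=\frac1{2+\kappa}\qquad\text{and}\qquad\theta=\frac{1-w}{\alpha+\kappa(1-w)},$$
respectively. Both values lie in $[0,1]$, and the optimum is at the larger one. The second is at least the first exactly when $\alpha\le2/3$. Substituting into $1-\alpha\theta$ gives the first three cases.

For $\alpha\ge1$, (1) reduces to
$$x\le1,\qquad x\le\alpha(1-\theta),\qquad x\le(\alpha+\kappa)\theta .$$
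The choice $\theta=\alpha/(2\alpha+\kappa)$ is optimal and gives the last case. ∎

### Two corrections

The following comments refer to the arXiv versions of [4] and [6]. None of our proofs depends on them.

**Strong interference.** Consider the $(2,2,1,1)$ channel in which only transmitter 2 interferes, with exponent $\alpha=3/2$. Theorem 1 of [4] asserts $d_1+d_2/2\le5/4$. Corollary 2 shows that $(1,5/6)$ is achievable, by taking $T_1=0$ and $T_2=1/2$.

A simpler scheme already violates that bound. Use four phases of equal length, with transmitter 1 sending fresh data at 1 GDoF throughout.

1. In the first phase, transmitter 2 sends a full-power Gaussian codeword carrying $5/2$ GDoF.
2. It then quantizes the resulting interference at the noise level, which takes $3/2$ GDoF. It sends this description at $1/2$ GDoF in each of the other three phases.
3. Both receivers decode the description. Receiver 1 does so by treating its own signal as noise, since $3/2-1=1/2$.
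4. Receiver 1 cancels all interference. Receiver 2 now has two observations of the first phase, with exponents $1$ and $3/2$, and decodes.

This achieves $(1,5/8)$, for which $d_1+d_2/2=21/16>5/4$.

The converse in [4] uses one matrix both as the conditional covariance in an extremal inequality and as the covariance bounding the entropy of $Y_1(t)$ without that conditioning. These two covariances can differ. The same step occurs in [6], whose symmetric value $(1+\alpha)/3$ is too small for $1<\alpha<2$.

**Weak interference.** For $(2,2,1,1)$, Theorem 1 of [6] gives the symmetric value $1-\alpha/3$ for all $\alpha\le1$. By Corollary 3, this is correct for $2/3\le\alpha\le1$ but is not achievable for $0<\alpha<2/3$. In the first slot of the scheme in [6], receiver 2 must recover both interference of exponent $\alpha$ and an independent fresh symbol of exponent $1-\alpha$. Its single scalar observation has exponent only $\max(\alpha,1-\alpha)<1$.
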